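\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\epsilon}{\varepsilon}

\title{A short proof of the Gutt--Ramos theorems on $k$-normalized capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gutt and Ramos showed that a symplectic capacity which agrees with the second Ekeland--Hofer capacity on ellipsoids is determined on four-dimensional convex toric domains and on all polydisks, but not on concave toric domains. They also showed that the analogous statement for the $k^{th}$ capacity fails on the cube in $\C^n$ when $n\ge2$ and $k\ge\max(n,3)$. We prove these results without holomorphic curves, Seiberg--Witten theory or Floer homology. The embeddings come from a single formula in action-angle coordinates, and the concave example from an estimate of one Fourier coefficient.
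\end{abstract}

\section{Introduction}

Symplectic capacities, which originate in the work of Gromov \cite{gromov} and of Ekeland and Hofer \cite{EH}, measure the size of subsets of $(\C^n,\omega=\sum dx_i\wedge dy_i)$. We write $X\hookrightarrow Y$ if $X$ embeds symplectically into $Y$. A \textbf{symplectic capacity} is a $[0,\infty]$-valued function $c$ on subsets of $\C^n$ such that $c(X)\le c(Y)$ whenever $X\hookrightarrow Y$, and $c(rX)=r^2c(X)$ for $r>0$. Abbondandolo and Hutchings asked on which domains a capacity is determined by its values on ellipsoids. Gutt and Ramos \cite{GR} proved two theorems about this question, and the purpose of this paper is to give simpler proofs of both.

We first fix some notation. Let $\mu(z)=(\pi|z_1|^2,\dots,\pi|z_n|^2)$. If $\Omega\subset[0,\infty)^n$ is the closure of a non-empty relatively open set, then $X_\Omega=\mu^{-1}(\Omega)$ is called a \textbf{toric domain}. Its volume is the Lebesgue measure of $\Omega$. The simplex $\{\sum x_i/a_i\le1\}$ gives the ellipsoid $E(a_1,\dots,a_n)$, and the box $\prod[0,a_i]$ gives the polydisk $P(a_1,\dots,a_n)$. We put $B^{2n}(a)=E(a,\dots,a)$.

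\begin{defn}
A compact toric domain $X_\Omega$ is \textbf{convex} if the set of $x\in\R^n$ with $(|x_1|,\dots,|x_n|)\in\Omega$ is convex. It is \textbf{concave} if $[0,\infty)^n\setminus\Omega$ is convex.
\end{defn}

\begin{defn}
List the positive integer multiples of $a_1,\dots,a_n$ in nondecreasing order, with repetitions, and let $N_k(a_1,\dots,a_n)$ be the $k$-th term. A capacity is \textbf{$k$-normalized} if it takes the value $N_k(a)$ on $E(a)$ for every $a\in(0,\infty)^n$.
\end{defn}

The smallest and the largest $k$-normalized capacities are
\[
c_k^{\min}(X)=\sup\{N_k(a)\mid E(a)\hookrightarrow X\},\qquad
c_k^{\max}(X)=\inf\{N_k(a)\mid X\hookrightarrow E(a)\},
\]
so the question is when these two numbers agree. They agree for $k=1$ on monotone toric domains, a class containing the convex and the concave ones \cite{GHR,CGH}. They also agree for $k=n$ on domains $C^2$-close to a ball \cite{ABE}. The results of Gutt and Ramos are the following.

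\begin{theorem}[\cite{GR}]\label{thm:four}
Every convex toric domain $X\subset\C^2$ satisfies $c_2^{\min}(X)=c_2^{\max}(X)$. On the other hand, $c_2^{\min}(V)<c_2^{\max}(V)$ for some concave toric domain $V\subset\C^2$.
\end{theorem}

\begin{theorem}[\cite{GR}]\label{thm:poly}
Every polydisk $P\subset\C^n$ satisfies $c_2^{\min}(P)=c_2^{\max}(P)$. If $n\ge2$ and $k\ge\max(n,3)$, then $c_k^{\min}(P(1,\dots,1))<c_k^{\max}(P(1,\dots,1))$.
\end{theorem}

The assumption $n\ge2$ is implicit in \cite{GR}, since $P(1)$ is an ellipsoid.

The main difficulty in the two equalities is to embed a large enough ellipsoid. In \cite{GR} the embeddings are taken from Frenkel--M\"uller \cite{FM} and Gutt--Usher \cite[Proposition 3.5]{GU}, whose proofs rest on ball packing theorems and ultimately on Seiberg--Witten theory. Higher dimensions are then reached by an induction, due to Hind, which uses the families of embeddings of \cite{BH}. Gutt and Usher also have an elementary construction, but only for certain domains close to a cube.

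We obtain all the required embeddings from Proposition \ref{prop:emb}. Its ingredients are known. Viewing an ellipsoid as a Lagrangian product and wrapping one factor linearly around a torus goes back to Traynor \cite{traynor}, see also \cite[Section 3.4]{folding}. The convex hull of segments through a point is the ``distorted diamond'' of Latschev, McDuff and Schlenk \cite{LMS}. Mandini and Pabiniak \cite{MP} used it, with segments along a lattice basis, to embed balls in toric manifolds. Our observation is that if the directions need not form a lattice basis, then obvious chords of $\Omega$ already give the optimal ellipsoid.

For the concave example, \cite{GR} uses the computation of capacities from $S^1$-equivariant symplectic homology in \cite{GuH}. We choose another domain, for which a direct estimate of the action functional suffices. Bounding an Ekeland--Hofer capacity by means of a nonlinear test set, and a Fourier coefficient by an $L^1$-norm, is a method used by Baracco, Fassina and Pinton \cite{BFP} for the Lagrangian bidisk. The remaining steps, namely the inclusions into ellipsoids and the two volume comparisons, are elementary and follow \cite{GR}.

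The only symplectic rigidity we use is the variational theory of the Ekeland--Hofer capacities \cite{EH2}. They satisfy
\begin{equation}\label{eq:values}
c_k^{\rm EH}(E(a))=N_k(a),\qquad c_k^{\rm EH}(P(1,\dots,1))=k.
\end{equation}
They are conformal, monotone under inclusion and invariant under compactly supported Hamiltonian diffeomorphisms. By the extension after restriction principle \cite{EH}, it follows that if $X$ is an ellipsoid or a polydisk, then
\begin{equation}\label{eq:mono}
X\hookrightarrow Y\quad\Longrightarrow\quad c_k^{\rm EH}(X)\le c_k^{\rm EH}(Y).
\end{equation}
In particular $c_k^{\min}\le c_k^{\rm EH}$ and $c_k^{\min}\le c_k^{\max}$.

Section \ref{sec:convex} contains the embedding construction and the convex case of Theorem \ref{thm:four}. The concave case is treated in Section \ref{sec:concave}, and Theorem \ref{thm:poly} in Section \ref{sec:poly}.

\section{Ellipsoids in convex toric domains}\label{sec:convex}

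We begin with a standard fact about the plane: concentric disks can be mapped into nested rectangles of almost the same areas, compare \cite{LMS}.

\begin{lem}\label{lem:disk}
Let $J\subset\R$ be an open interval of length $1$ whose closure contains $0$, and let $\ell,\epsilon>0$. There is a symplectic embedding $(\xi,\eta):B^2(\ell)\to\R\times(0,1)$ such that $\xi(z)\in(\pi|z|^2+\epsilon)J$ for all $z$.
\end{lem}

\begin{proof}
Choose a positive integer $N$ with $\delta:=\ell/N\le\epsilon/2$. The rectangles $R_j=(j+1)\delta J\times(0,1)$ increase with $j$ and have area $(j+1)\delta$. So we can successively choose smooth closed disks $D_j\subset R_j$ of area $j\delta$, for $j=1,\dots,N$, each in the interior of the next. Let $\psi:B^2(\ell)\to D_N$ be an orientation-preserving diffeomorphism taking each $B^2(j\delta)$ onto $D_j$.

Write $\psi^*\omega=\omega+d\beta$. By Stokes' theorem $\beta$ has integral zero over each circle $\partial B^2(j\delta)$. After subtracting an exact form, we may therefore assume that $\beta$ vanishes on vectors tangent to these circles. Moser's vector field $Y_t$, defined by $\iota_{Y_t}(\omega+t\,d\beta)=-\beta$, is then tangent to the circles. Precomposing $\psi$ with its time-one map gives a symplectic map $(\xi,\eta)$ which still takes $B^2(j\delta)$ onto $D_j$. If $(j-1)\delta\le\pi|z|^2\le j\delta$, then $\xi(z)\in(j+1)\delta J\subset(\pi|z|^2+\epsilon)J$.
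\end{proof}

\begin{prop}\label{prop:emb}
Let $\Omega\subset[0,\infty)^n$ be convex, let $v_1,\dots,v_n$ be a basis of $\R^n$ and let $\ell_1,\dots,\ell_n>0$. Suppose that:
\begin{itemize}
\item[(i)] the segments $[0,\ell_iv_i]$ have translates which lie in $\Omega$ and contain a common point $p$;
\item[(ii)] the only $m\in\Z^n$ with $|\langle m,v_i\rangle|<1$ for all $i$ is $m=0$.
\end{itemize}
Then $E(\lambda\ell_1,\dots,\lambda\ell_n)\hookrightarrow X_\Omega$ for every $\lambda\in(0,1)$.
\end{prop}

\begin{proof}
The $i$-th translate is the closure of $p+\ell_iJ_iv_i$ for an interval $J_i$ as in Lemma \ref{lem:disk}. Choose $\epsilon>0$ with $\lambda+\sum\epsilon/\ell_i\le1$, and let $(\xi_i,\eta_i)$ be given by the lemma for $J_i$, $\ell_i$ and $\epsilon$. For $z\in E(\lambda\ell_1,\dots,\lambda\ell_n)$, define $x,\theta\in\R^n$ and $\Phi(z)\in\C^n$ by
\[
x=p+\sum_i\xi_i(z_i)v_i,\qquad \langle\theta,v_i\rangle=\eta_i(z_i),\qquad
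\Phi(z)=\Big(\sqrt{x_j/\pi}\;e^{2\pi\sqrt{-1}\,\theta_j}\Big)_{j=1}^n.
\]

The numbers $t_i=(\pi|z_i|^2+\epsilon)/\ell_i$ are positive and have sum at most $1$. So the open parallelepiped $p+\sum t_i\ell_iJ_iv_i$, which contains $x$, lies in $\Omega$ by convexity. Hence $x\in\Omega\cap(0,\infty)^n$, and $\Phi$ is a well-defined smooth map into $X_\Omega$. It is symplectic because
\[
\Phi^*\omega=\sum_jdx_j\wedge d\theta_j=\sum_id\xi_i\wedge d\langle\theta,v_i\rangle=\sum_id\xi_i\wedge d\eta_i=\omega.
\]
Finally, suppose that $\Phi(z)=\Phi(z')$. Then $x=x'$ and $m:=\theta-\theta'\in\Z^n$. Since $|\langle m,v_i\rangle|=|\eta_i(z_i)-\eta_i(z_i')|<1$, condition (ii) gives $m=0$. Thus each $(\xi_i,\eta_i)$ takes the same value at $z_i$ and $z_i'$, and $z=z'$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\filldraw[fill=orange!35] (0,0)--(2,0)--(1.9,1)--(1.5,2)--(0.7,2.5)--(0,2.6)--cycle;
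\draw[->] (0,0)--(3,0);
\draw[->] (0,0)--(0,3.1);
\draw[very thick] (0,2)--(2,0);
\draw[very thick] (0,0)--(1.5,2);
\draw[dashed] (0.6,2.9)--(2.6,0.9) node[right]{$x_1+x_2=w$};
\fill (0.857,1.143) circle (1.4pt) node[right]{$\,p$};
\fill (1.5,2) circle (1.4pt) node[above right]{$q$};
\draw (2,0) node[below]{$a$};
\draw (0,2) node[left]{$a$};
\draw (0,2.6) node[left]{$b$};
\end{tikzpicture}
\caption{The two segments in $\Omega$}\label{fig:segments}
\end{figure}

We now prove the first part of Theorem \ref{thm:four}. Let $X_\Omega\subset\C^2$ be a convex toric domain. Let $a$, $b$ and $w$ be the maxima of $x_1$, $x_2$ and $x_1+x_2$ on $\Omega$, the last one being attained at $q$. By symmetry we may assume $a\le b$. Then $\Omega$ is convex and contains $(0,0)$, $(a,0)$ and $(0,a)$. The segment from $(0,a)$ to $(a,0)$ meets the segment from $0$ to $q$ at $p=(a/w)q$, see Figure \ref{fig:segments}. So (i) holds for the basis and lengths
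\[
v_1=(1,-1),\quad \ell_1=a,\qquad v_2=q/w,\quad\ell_2=w.
\]
If $m\in\Z^2$ and $|\langle m,v_1\rangle|<1$, then $m_1=m_2$, and therefore $\langle m,v_2\rangle=m_1$. This proves (ii). Hence $E(\lambda a,\lambda w)\hookrightarrow X_\Omega$ for all $\lambda<1$, and
\[
c_2^{\min}(X_\Omega)\ge N_2(a,w)=\min(2a,w).
\]

For the upper bound, note that for any $\epsilon>0$ the polydisk $P(a_1,\dots,a_n)$ is contained in $E(a_1+\epsilon,R,\dots,R)$ once $R$ is large. So
\begin{equation}\label{eq:upper}
c_2^{\max}(P(a_1,\dots,a_n))\le2a_1.
\end{equation}
As $X_\Omega$ lies in both $P(a,b)$ and $B^4(w)$, we get $c_2^{\max}(X_\Omega)\le\min(2a,w)$. Therefore $c_2^{\min}(X_\Omega)=c_2^{\max}(X_\Omega)$.\qed

\section{A concave toric domain}\label{sec:concave}

The second part of Theorem \ref{thm:four} follows from the next statement.

\begin{theorem}\label{thm:V}
The union $V=B^4(6)\cup E(100,1)$ is a concave toric domain, and
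\[
c_2^{\min}(V)\le11<\sqrt{125}\le c_2^{\max}(V).
\]
\end{theorem}

Before the proof we recall the definition of $c_k^{\rm EH}$ from \cite{EH2}. Let $\cE=H^{1/2}(\R/\Z,\C^2)$, with $S^1$ acting by time shift. We write a loop as $\gamma=(u,v)$, where $u=\sum u_je^{2\pi ijt}$ and $v=\sum v_je^{2\pi ijt}$. Its action is
\[
\mathcal A(\gamma)=\pi\sum_{j\in\Z}j\,(|u_j|^2+|v_j|^2).
\]
Split $\cE=\cE^-\oplus\cE^0\oplus\cE^+$ according to the sign of $j$, and let $S^+$ be the unit sphere of $\cE^+$. The index of an invariant set $\Sigma\subset\cE$ is $\ind\Sigma=\min_{h\in\Gamma}\alpha(h(\Sigma)\cap S^+)$. Here $\alpha$ is the rational Fadell--Rabinowitz index, and $\Gamma$ is a group of equivariant homeomorphisms of $\cE$ whose description we will not need. For a compact set $X\subset\C^2$,
\[
c_k^{\rm EH}(X)=\inf_H\ \inf_{\ind\Sigma\ge k}\ \sup_{\gamma\in\Sigma}\Big(\mathcal A(\gamma)-\int_0^1H(\gamma(t))\,dt\Big),
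\]
where $H\ge0$ is smooth, vanishes near $X$, and equals $\kappa|z|^2$ outside a compact set for some $\kappa\in(\pi,\infty)\setminus\pi\Z$. We use two basic facts.
\begin{itemize}
\item[(a)] If $L\subset\cE^+$ is an invariant subspace of complex dimension $d$, then $\ind(\cE^-\oplus\cE^0\oplus L)=d$ \cite[Proposition 1]{EH2}.
\item[(b)] On metrizable $S^1$-spaces, $\alpha$ is monotone under equivariant maps and subadditive under unions of closed invariant sets. It equals $1$ on a circle with a nontrivial rotation action. Every closed invariant set has a closed invariant neighborhood with the same value of $\alpha$ \cite{FR}.
\end{itemize}

\begin{lem}\label{lem:F}
Let $F(z_1,z_2)=\pi(|z_2|^2+2|z_1z_2|)$. Then $c_2^{\rm EH}(X)\le\max_XF$ for every non-empty compact set $X\subset\C^2$.
\end{lem}

\begin{proof}
Let $W\subset\cE$ consist of the loops with $u_j=0$ for $j>1$ and $v_j=0$ for $j>2$. By (a), $\ind W=3$. Let $\Sigma\subset W$ be the zero set of
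\[
f:W\to\C,\qquad f(\gamma)=u_1^2-|v_2|v_2.
\]
A time shift by $s$ multiplies $f$ by $e^{4\pi is}$, so $\Sigma$ is invariant. Given $h\in\Gamma$, put $Y=h(W)\cap S^+$ and $Z=h(\Sigma)\cap S^+$. Then $(f/|f|)\circ h^{-1}$ maps $Y\setminus Z$ equivariantly to a circle. Take a closed invariant neighborhood $U$ of $Z$ in $Y$ with $\alpha(U)=\alpha(Z)$. By (b),
\[
3\le\alpha(Y)\le\alpha(U)+\alpha(Y\setminus\operatorname{int}U)\le\alpha(Z)+1.
\]
Thus $\ind\Sigma\ge2$.

For $\gamma\in W$, the coefficient of $e^{6\pi it}$ in the product $uv$ is $u_1v_2$, so $|u_1v_2|\le\int_0^1|uv|\,dt$. For $\gamma\in\Sigma$ we also have $|u_1|=|v_2|$, and hence
\[
\mathcal A(\gamma)\le\pi\big(|u_1|^2+|v_1|^2+2|v_2|^2\big)
=\pi\big(|v_1|^2+|v_2|^2+2|u_1v_2|\big)\le\int_0^1F(\gamma(t))\,dt.
\]

Now let $C>\max_XF$. Choose a smooth $\chi:\C^2\to[0,1]$ which equals $1$ near $X$ and has compact support in $\{F<C\}$. The function $H=7(1-\chi)|z|^2$ is allowed in the definition of $c_2^{\rm EH}(X)$. Since $F\le2\pi|z|^2\le7|z|^2$, we have $H\ge F-C$ everywhere. So $\mathcal A(\gamma)-\int_0^1H(\gamma(t))\,dt\le C$ on $\Sigma$, and $c_2^{\rm EH}(X)\le C$.
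\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:V}]
Write $(x,y)=\mu(z)$. The complement of $\mu(V)$ in the quadrant is given by $x+y>6$ and $x/100+y>1$. This set is convex, so $V$ is a concave toric domain.

We have $F=y+2\sqrt{xy}$. By the inequality of arithmetic and geometric means,
\begin{align*}
F&\le y+\tfrac32x+\tfrac23y\le\tfrac53(x+y)\le10&&\text{on }B^4(6),\\
F&\le y+10\big(\tfrac{x}{100}+y\big)\le11&&\text{on }E(100,1).
\end{align*}
So Lemma \ref{lem:F} gives $c_2^{\min}(V)\le c_2^{\rm EH}(V)\le11$.

Next suppose that $V\hookrightarrow E(a,b)$ with $a\le b$. Since $B^4(6)\subset V$, \eqref{eq:values} and \eqref{eq:mono} with $k=1$ give $a\ge6$. The set $\mu(V)$ contains the triangle $\mu(E(100,1))$, of area $50$, below the line $y=1$, and a triangle of area $25/2$ above that line. Hence $b^2\ge ab\ge2\vol(V)\ge125$. It follows that $N_2(a,b)=\min(2a,b)\ge\sqrt{125}$.
\end{proof}

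\begin{rmk}
The example in \cite{GR} belongs to a one-parameter family, and \cite[Theorem 3.1]{GR} finds the exact parameters for which the two capacities differ. Theorem \ref{thm:four} does not require this refinement, and we do not reprove it.
\end{rmk}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

Let $P=P(a_1,\dots,a_n)$. After reordering and rescaling, we may assume $a_1=\min_ia_i=1$. We apply Proposition \ref{prop:emb} to $\Omega=[0,1]^n$ with the basis and lengths
\[
v_1=(1,\dots,1),\quad\ell_1=1,\qquad v_i=\tfrac12v_1-e_i,\quad\ell_i=2\quad(2\le i\le n),
\]
where $e_1,\dots,e_n$ is the standard basis. All entries of $\ell_iv_i$ are $\pm1$, so $[0,\ell_iv_i]$ is a translate of a long diagonal of the cube. These diagonals meet at the center, which gives (i). If $m\in\Z^n$ and $|\langle m,v_1\rangle|<1$, then $\sum m_j=0$, and so $\langle m,v_i\rangle=-m_i$ for $i\ge2$. This gives (ii). Therefore
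\[
E(\lambda,2\lambda,\dots,2\lambda)\hookrightarrow P(1,\dots,1)\subset P\qquad\text{for all }\lambda<1,
\]
and $c_2^{\min}(P)\ge2$. Together with \eqref{eq:upper}, this proves the first statement.

The second statement follows from the volume argument of \cite{GR}, which we give in condensed form. Let $P=P(1,\dots,1)$. By \eqref{eq:values} and \eqref{eq:mono}, $c_k^{\max}(P)\ge k$. Suppose that $E(a)\hookrightarrow P$ with $a_1\le\dots\le a_n$, and put $N=N_k(a)$. Comparing first capacities gives $a_1\le1$. If $N>k-1$, then $a_1,2a_1,\dots,(k-1)a_1$ are all smaller than $N$. At most $k-1$ terms of the list defining $N_k$ are smaller than $N$, so $ka_1\ge N$ and $a_2,\dots,a_n\ge N$. In that case
\[
\frac{N^n}{k\cdot n!}\le\frac{a_1\cdots a_n}{n!}=\vol(E(a))\le\vol(P)=1.
\]
We conclude that
\[
c_k^{\min}(P)\le\max\big(k-1,\,(k\cdot n!)^{1/n}\big).
\]
If $n\ge2$ and $k\ge\max(n,3)$, then $n!=2\cdot3\cdots n<k^{n-1}$, because each of the $n-1$ factors is at most $k$ and the first is less than $k$. Hence $c_k^{\min}(P)<k\le c_k^{\max}(P)$.\qed

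\end{document}
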